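\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gs}{G^{*}_{n,d}}
\newcommand{\tp}{{\mathsf T}}
\parskip\medskipamount

\begin{document}

\title{\Large\textbf{Separating the Random Star Process from the Uniform Regular Graph via the Configuration Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The star $d$-process builds a $d$-regular graph on $n$ vertices by repeatedly picking a vertex of minimum degree and joining it to as many random unsaturated vertices as it needs. We give a negative answer to the question of whether its output is contiguous to the uniform random $d$-regular graph. For $3\le d\le 6$ the output has an eigenvalue below $-2\sqrt{d-1}-\epsilon$, and for $d\ge 10^4$ it has an independent set of size $\frac35 n/\sqrt{d\log d}$. In both ranges the two models are asymptotically singular. In particular, contiguity fails already for cubic graphs, whereas the recent refutation of Wormald's contiguity conjecture for the $d$-process requires $d\ge 31$.
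\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix an integer $d\ge 3$. For $n$ with $dn$ even, let $G_{n,d}$ be a graph chosen uniformly from the $d$-regular simple graphs on $[n]=\{1,\ldots,n\}$. We ask whether a classical greedy generator of regular graphs has the same typical properties as $G_{n,d}$.

The generator is the \emph{star $d$-process} of Robalewska and Wormald~\cite{RobW}. Start with the empty graph on $[n]$, and call a vertex \emph{open} while its degree is less than $d$. In each step, choose uniformly a vertex of minimum degree, called the \emph{centre} of the step. If its degree is $j$, choose uniformly a set of $d-j$ other open vertices, called the \emph{leaves}, and join them to the centre. Stop when no such step can be made, and let $\Gs$ be the final graph. A centre is no longer open after its step, so open vertices are never adjacent and $\Gs$ is simple.

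We let $n\to\infty$ with $d$ fixed, and write a.a.s.\ for ``with probability $1-o(1)$''. Implicit constants may depend on $d$, and logarithms are natural. The graph $\Gs$ is a.a.s.\ $d$-regular~\cite{RobW}, so conditioning on regularity affects none of our statements. Two random graph models are \emph{contiguous} if the same properties hold a.a.s.\ in both. At the other extreme, they are \emph{asymptotically singular} if some property holds a.a.s.\ in one and fails a.a.s.\ in the other.

Wormald~\cite[Conjecture~6.3]{W} conjectured in 1999 that greedy generation is contiguous to the uniform model. The conjecture is usually quoted for the \emph{$d$-process}, which adds one edge at a time between a uniformly chosen pair of non-adjacent open vertices. Harangi and M\'arton~\cite{HM} have recently refuted it for that process when $d\ge 31$. For the star process the question has, to our knowledge, been open for every $d\ge3$.

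Our main result answers it in the negative. Let $\lambda(G)$ denote the smallest adjacency eigenvalue of a graph $G$, and let $\ind(G)$ denote its independence number.

\begin{theorem}
\label{thm:main}
If $3\le d\le 6$ or $d\ge 10^4$, then $\Gs$ and $G_{n,d}$ are asymptotically singular. More precisely:
\begin{enumerate}
\item\label{it:small} If $3\le d\le 6$, there is $\epsilon>0$ such that a.a.s.\ $\lambda(\Gs)\le -2\sqrt{d-1}-\epsilon$.
\item\label{it:large} If $d\ge 10^4$, then a.a.s.\ $\displaystyle \ind(\Gs)\ge \frac{3n}{5\sqrt{d\log d}}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part~\ref{it:small} says that the output of the star process is not almost Ramanujan. For these degrees, one eigenvalue computation on one sample tells the two models apart.
\end{remark}

\begin{remark}
The independence number of $G_{n,d}$ is a.a.s.\ at most $2n\log d/d$. Part~\ref{it:large} exceeds this by a factor of order $\sqrt d/(\log d)^{3/2}$. Changing one edge changes the independence number by at most one, so typical graphs of the two models differ in $\Omega(n)$ edges under every relabelling.
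\end{remark}

\begin{remark}
We do not decide the degrees $7\le d<10^4$. Both of our tests make sense for every $d\ge3$, but we verify them only in the stated ranges.
\end{remark}

The proof of part~\ref{it:small} rests on an idea from the work of Blanchet and Stauffer~\cite{BS} on binary contingency tables. They characterize the margins for which a random matching of tokens gives a binary table with probability bounded away from zero. For such margins, estimates for the matching carry over to the uniform binary table. We cut the star process into short blocks of steps. The edges of a block form a binary contingency table, with the centres as rows and the leaves as columns. Given all the margins, these tables are independent and uniform up to a density of $e^{o(n)}$. Any event that is exponentially unlikely for the token matchings is therefore unlikely for $\Gs$.

Theorem~\ref{thm:main} also separates the two greedy generators from each other.

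\begin{corollary}
For $d\ge 10^5$, the graph $\Gs$ and the final graph of the $d$-process are asymptotically singular.
\end{corollary}
\begin{proof}
Run the $d$-process by scanning all pairs in a uniformly random order and accepting a pair when both ends are open. Let $G'$ be the graph of the first $\lfloor dn/4\rfloor$ pairs scanned, and let $V'$ be the set of its vertices of degree greater than $d$. Every edge of $G'$ that avoids $V'$ is accepted. Hence the final graph has independence number at most $\ind(G')+|V'|$.

The expected number of independent sets of size $\lceil an\rceil$ in $G'$ is at most $\exp\{n(a\log(e/a)-da^2/4)+o(n)\}$, which tends to zero for $a=4\log d/d$. Also, $|V'|/n$ tends in probability to $\pr{\operatorname{Poisson}(d/2)>d}\le e^{-d/8}$. For $d\ge10^5$ we have $4\log d/d+e^{-d/8}<\frac35(d\log d)^{-1/2}$, and part~\ref{it:large} applies.
\end{proof}

\section{Related Work}
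\label{sec:related}

The closest result to Theorem~\ref{thm:main} is that of Harangi and M\'arton~\cite{HM}. They show that the $d$-process and $G_{n,d}$ are asymptotically singular for every fixed $d\ge31$. The arrival times of incident edges are positively correlated in the $d$-process, and this correlation decays slowly enough along paths to create an excess of cycles. Part~\ref{it:small} of our theorem also exploits a correlation that survives along paths. Here it comes from the alternation of centres and leaves, and it produces a negative eigenvalue already at $d=3$. Part~\ref{it:large} has a different cause: the vertices that are never centres form an independent set, and there are many of them.

Earlier, Molloy, Surya and Warnke~\cite{MSW} showed that the analogue of the $d$-process for bounded degree sequences that are not nearly regular is far from uniform. Ruci\'nski and Wormald~\cite{RucW} proved that the $d$-process a.a.s.\ ends in a regular graph. For the star process, this was proved with differential equations in~\cite{RobW}. Lemma~\ref{lem:fluid} below is a version of that analysis, proved by the method of Kurtz~\cite{K}. Greenhill, Ruci\'nski and Wormald~\cite{GRW} showed that $\Gs$ is a.a.s.\ connected for $d\ge3$, and $d$-connected for large $d$. These properties agree with those of $G_{n,d}$.

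Our spectral argument borrows from the study of block models. There, a hidden labelling above the Kesten--Stigum threshold leads to singularity~\cite{MNS} and to outlying eigenvalues~\cite{BLM}. The quadratic form that we use is an averaged version of the Bethe Hessian of Saade, Krzakala and Zdeborov\'a~\cite{SKZ}. Lemma~\ref{lem:series} is a variant of the generating function for non-backtracking walks that underlies the Ihara--Bass formula~\cite{Bass}.

\section{Preliminaries}
\label{sec:prelim}

The minimum degree never decreases. For $0\le j\le d-1$, \emph{phase $j$} consists of the steps whose centre has degree $j$. In phase $j$ we write $k=d-j$ for the number of leaves of a step. A leaf of phase $j$ has degree greater than $j$ after its step, so no vertex is both a centre and a leaf in the same phase. A \emph{sink} is a vertex that is never a centre. Every edge contains a centre, so the sinks form an independent set.

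The degrees follow a deterministic trajectory. Define continuous functions $y_0,y_1,\ldots$ on $[0,\infty)$ and times $0=x_0<x_1<\cdots<x_{d-1}<x_d=\infty$ as follows. Set $y_0(0)=1$ and $y_i(0)=0$ for $i\ge1$, and write $u=y_0+\cdots+y_{d-1}$. On $[x_j,x_{j+1})$ let
\begin{equation}
y_i=0\quad(i<j),\qquad y_j'=-y_j-\frac uk,\qquad y_i'=y_{i-1}-y_i\quad(i>j),
\label{eq:ode}
\end{equation}
where, for $j\le d-2$, the time $x_{j+1}$ is the first zero of $y_j$ after $x_j$.

This is well defined. For $i>j$, the function $e^xy_i$ is non-decreasing, and it is positive for $x>0$. Thus $y_j(x_j)>0$ for every $j$. If $j\le d-2$, then $(e^xy_j)'\le -e^xy_{d-1}/k$, so $y_j$ reaches zero in finite time and with negative derivative. On the last interval, $y_{d-1}'=-2y_{d-1}$. Induction on $i$ also gives
\begin{equation}
0\le y_i(x)\le e^{-x}x^i/i!.
\label{eq:poisson}
\end{equation}

Put $q=\sum_{i\ge0}y_i$ and $\Delta=\sum_{i<d}(d-i)y_i$. Then $q(0)=1$, $\Delta(0)=d$, $\Delta(\infty)=0$, and
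\begin{equation}
q'=-u/k,\qquad \Delta'=-2u.
\label{eq:qdelta}
\end{equation}
We also define
\[
m_j=\frac{\Delta(x_j)-\Delta(x_{j+1})}{2}>0,\qquad
\pi_d=\lim_{x\to\infty}q(x)=1-\sum_{j=0}^{d-1}\frac{m_j}{d-j}.
\]

\begin{lemma}
\label{lem:fluid}
The graph $\Gs$ is a.a.s.\ $d$-regular. After division by $n$, the following quantities converge in probability.
\begin{enumerate}
\item[(a)] For $i<d$, the number of vertices of degree $i$ at the start of phase $j$ converges to $y_i(x_j)$.
\item[(b)] The number of edges added in phase $j$ converges to $m_j$, and the number of sinks converges to $\pi_d$.
\item[(c)] For $j<a\le a+h<d$, the number of vertices with degree $a$ at the start of phase $j$ and degree $a+h$ at its end converges to $y_a(x_j)e^{-s}s^h/h!$, where $s=x_{j+1}-x_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (a) holds for some $j\le d-2$; it is trivial for $j=0$. Let $Y_i$ be the current number of vertices of degree $i$, and let $U$ be the number of open vertices. Run phase $j$ in continuous time, starting at time $x_j$ and making steps at rate $(U-1)/k$. An open vertex other than the centre is a leaf with probability $k/(U-1)$. Hence the drift of $Y_j$ is $-Y_j-U/k+O(1)$, and the drift of $Y_i$ is $Y_{i-1}-Y_i+O(1)$ for $j<i<d$.

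The jumps are bounded and occur at rate at most $n$. By Doob's inequality, the martingale parts are $o(n)$ in probability on bounded time intervals. By Gronwall's inequality, on such intervals and for as long as the phase lasts, $(Y_i/n)_{i<d}$ stays within $o(1)$ of the solution of the linear system~\eqref{eq:ode}. Here we continue that solution a little beyond $x_{j+1}$. Along it, $u$ is bounded away from zero, so the process does not run out of leaves. Moreover, $y_j$ is positive before $x_{j+1}$ and negative just after. The phase therefore ends at time $x_{j+1}+o(1)$, which proves (a) for $j+1$.

A vertex that starts the phase with degree $a>j$ is not a centre in that phase. The number $Y_{a,i}$ of such vertices with current degree $i<d$ thus has drift $Y_{a,i-1}-Y_{a,i}$, and the same argument gives (c).

In phase $d-1$ all open vertices have degree $d-1$. Their number is even because $dn$ is even, so the phase matches them all and $\Gs$ is regular. Finally, each edge lowers $\sum_{i<d}(d-i)Y_i$ by two, and each centre of phase $j$ accounts for $d-j$ edges. So (b) follows from (a).
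\end{proof}

We end this section with the notation for blocks. Let $L=\lceil\sqrt n\rceil$. By Lemma~\ref{lem:fluid}, a.a.s.\ $\Gs$ is regular and every phase has at least $L$ steps. We work on this event from now on. Cut each phase into \emph{blocks} of consecutive steps. Each block has $L$ steps, except that the last block of a phase has between $L$ and $2L-1$. Let $N_b\ge L$ be the number of edges added in block $b$.

Each edge of block $b$ puts a \emph{centre token} of block $b$ on its centre and a \emph{leaf token} of block $b$ on its leaf. The \emph{profile} $\mathcal T$ lists the blocks of each phase and records how many tokens of each kind every vertex receives in every block. It does not record how the tokens are paired. We call a vector $f\in\mathbb R^n$ \emph{admissible} if it is determined by $\mathcal T$ and $\|f\|_\infty$ is bounded by a constant independent of $n$ and $\mathcal T$.

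Give each token the value of $f$ at its vertex. Let $\alpha_b$ and $\beta_b$ be the mean values of the centre tokens and of the leaf tokens of block $b$, respectively. For $\theta>1$ define
\begin{equation}
Q_\theta(f)=(\theta^2-1)\sum_{v\in[n]}f(v)^2+\sum_bN_b\left(\alpha_b^2+2\theta\alpha_b\beta_b+\beta_b^2\right).
\label{eq:Q}
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

We reduce the theorem to three propositions, which are proved in Sections~\ref{sec:spectral}--\ref{sec:sinks}. The first turns a negative value of the form~\eqref{eq:Q} into an eigenvalue.

\begin{proposition}
\label{prop:spectral}
Let $d\ge3$. Suppose that there are an admissible $f$ and a constant $c>0$ such that a.a.s.\ $Q_{\sqrt{d-1}}(f)\le-cn$. Then there is $\epsilon>0$ such that a.a.s.\ $\lambda(\Gs)\le-2\sqrt{d-1}-\epsilon$.
\end{proposition}

The second supplies such a vector for small degrees, using only phases $0$ and $1$.

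\begin{proposition}
\label{prop:vector}
If $3\le d\le6$, there are an admissible $f$ and a constant $c>0$ such that a.a.s.\ $Q_{\sqrt{d-1}}(f)\le-cn$.
\end{proposition}

The third bounds the density of the sinks for large degrees.

\begin{proposition}
\label{prop:sinks}
If $d\ge10^4$, then $\pi_d>\frac35(d\log d)^{-1/2}$.
\end{proposition}

Propositions~\ref{prop:spectral} and~\ref{prop:vector} give part~\ref{it:small} of the theorem. Proposition~\ref{prop:sinks} and Lemma~\ref{lem:fluid}(b) give part~\ref{it:large}, because the sinks are independent.

Singularity now follows from two known facts about $G_{n,d}$. By Friedman's theorem~\cite{F,Bor}, for fixed $d\ge3$ and $\delta>0$, a.a.s.\ $\lambda(G_{n,d})\ge-2\sqrt{d-1}-\delta$. Taking $\delta=\epsilon/2$ settles the case $3\le d\le6$. By the first-moment bound of Bollob\'as~\cite{B81}, a.a.s.\ $\ind(G_{n,d})\le 2n\log d/d$. For $d\ge10^4$ we have $\sqrt d>\frac{10}{3}(\log d)^{3/2}$, so this is smaller than the bound in part~\ref{it:large}. This proves Theorem~\ref{thm:main}.

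\section{Proof of Proposition~\ref{prop:spectral}}
\label{sec:spectral}

Fix a profile $\mathcal T$ of positive probability, and label its $dn$ tokens. Independently for each block, match its centre tokens to its leaf tokens uniformly at random. This is the configuration model~\cite{B80} applied block by block. Let $H$ be the resulting $d$-regular multigraph. All estimates in this section are uniform in $\mathcal T$.

We use the following result of Blanchet and Stauffer~\cite[Theorem~1.1]{BS}. Consider row sums $r_i$ and column sums $c_l$ with common total $N\to\infty$. If the largest of these margins is $o(N)$ and
\[
\sum_{i,l}r_i(r_i-1)c_l(c_l-1)=O(N^2),
\]
then the configuration model gives a binary table with probability bounded away from zero. Conditioned on being binary, the table is uniform. Apply this to the worst margins bounded by $d$, for each $N$. We obtain $\gamma=\gamma(d)>0$ such that the probability is at least $\gamma$ whenever all margins are at most $d$ and $N$ is large.

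\begin{lemma}
\label{lem:compare}
For every set $\mathcal A$ of multigraphs,
\[
\pr{\Gs\in\mathcal A\mid\mathcal T}\le e^{O(\sqrt n\log n)}\,\pr{H\in\mathcal A}.
\]
\end{lemma}
\begin{proof}
A run of the process with profile $\mathcal T$ is specified by two choices for each block: an ordering of its centres, and a binary table recording which centres are joined to which leaves. The margins of the table are prescribed by $\mathcal T$ and are at most $d$.

Conversely, all such choices give a possible run with profile $\mathcal T$. Indeed, $\mathcal T$ determines the degrees at the start of each block. In a block of phase $j$, the centres start with the minimum degree $j$. They keep this degree until their turn, because they are not leaves of the block. The leaves of a step are distinct because the table is binary. They are open because their degrees at the end of the block are at most $d$.

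A given step of phase $j$ has conditional probability $1/Z$, where $Z=Y_j\binom{U-1}{k}$ in the notation of the proof of Lemma~\ref{lem:fluid}. We have $1\le Z\le n^{d+1}$, and $Z$ does not increase during the phase. Let $Z_b$ be its value at the first step of block $b$, which is determined by $\mathcal T$. Let $Z_b^+$ be the corresponding value for the next block of the same phase, or $1$ if there is none. Throughout block $b$ we have $Z_b^+\le Z\le Z_b$. Hence the probabilities of two runs with profile $\mathcal T$ differ by a factor of at most
\[
\prod_b\left(Z_b/Z_b^+\right)^{2L}\le n^{2Ld(d+1)},
\]
since the product telescopes in each of the $d$ phases.

The number of orderings does not depend on the tables. So, given $\mathcal T$, the law of the tables is at most $n^{2Ld(d+1)}$ times the law of independent uniform binary tables. The latter is the law of the tables of $H$ conditioned on all of them being binary. There are at most $n/L$ blocks, so this conditioning event has probability at least $\gamma^{n/L}$.
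\end{proof}

Next we count non-backtracking walks. Let $v(t)$ be the vertex of token $t$, and let $M$ be the $dn\times n$ matrix with $(Mf)(t)=f(v(t))$. Then $M^\tp M=dI$. The matrix $B=MM^\tp-I$ indicates the pairs of distinct tokens on the same vertex. For a matrix $J$ indexed by tokens, set
\[
A_0(J)=I,\qquad A_h(J)=M^\tp J(BJ)^{h-1}M\quad(h\ge1),
\]
\[
\Lambda_J(z)=(1-z^2)I-zM^\tp JM+z^2M^\tp J^2M.
\]

\begin{lemma}
\label{lem:series}
If $J^3=J$, then for all sufficiently small complex $z$,
\[
\sum_{h\ge0}z^hA_h(J)=(1-z^2)\Lambda_J(z)^{-1}.
\]
\end{lemma}
\begin{proof}
Let $X=\sum_{h\ge1}z^hJ(BJ)^{h-1}$, so that the left side is $I+M^\tp XM$. From $X=zJ+zJBX$ we get $(I+zJ)X=zJ(I+MM^\tp X)$. Thus $X=\Theta(I+MM^\tp X)$, where
\[
\Theta=(I+zJ)^{-1}zJ=\frac{zJ-z^2J^2}{1-z^2}
\]
because $J^3=J$. It follows that $(I-M^\tp\Theta M)(I+M^\tp XM)=I$. The first factor is $\Lambda_J(z)/(1-z^2)$.
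\end{proof}

We apply the lemma to two matrices. The first is the permutation matrix $J_G$ of a pairing of the tokens that produces a multigraph $G$. Here $J_G^2=I$, and $A=M^\tp J_GM$ is the adjacency matrix of $G$. Hence
\begin{equation}
\Lambda_{J_G}(z)=\left(1+(d-1)z^2\right)I-zA.
\label{eq:hessian}
\end{equation}
In particular, $A_h(J_G)$ depends only on $G$.

The second is $\bar J=\mathbf E J_H$. Its $(t,t')$ entry is $1/N_b$ if $t$ and $t'$ are tokens of opposite kinds in the same block $b$, and is $0$ otherwise. The matrix $\bar J^2$ averages over the tokens of the same kind and block, and $\bar J^3=\bar J$. Comparing with~\eqref{eq:Q}, we find
\begin{equation}
f^\tp\Lambda_{\bar J}(-1/\theta)f=\theta^{-2}Q_\theta(f).
\label{eq:form}
\end{equation}

\begin{lemma}
\label{lem:walks}
Let $G=\Gs$. For fixed $h$ and admissible $f$ and $g$,
\[
\frac1n f^\tp\left(A_h(J_G)-A_h(\bar J)\right)g\to0\quad\text{in probability.}
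\]
\end{lemma}
\begin{proof}
We may assume $h\ge1$. We first consider $H$ in place of $G$. For any $J$,
\begin{equation}
f^\tp A_h(J)g=\sum f(v(t_1))\,g(v(t_h'))\prod_{i=1}^hJ(t_i,t_i'),
\label{eq:walks}
\end{equation}
where the sum is over all token sequences $(t_1,t_1',\ldots,t_h,t_h')$ in which $t_i'$ and $t_{i+1}$ are distinct tokens of one vertex, for each $i<h$. Give each sequence two weights, namely $\prod_i\bar J(t_i,t_i')$ and $\mathbf E\prod_iJ_H(t_i,t_i')$. The total of either weight is $nd(d-1)^{h-1}$. If the $2h$ tokens are distinct, the two weights agree up to a factor $1+O(1/L)$.

After normalization, the first weight is the law of a random walk in which each $t_i'$ is chosen uniformly from a set of at least $L$ tokens. This walk jumps to a previously visited vertex with probability $O(1/L)$, and otherwise its tokens are distinct. So the sequences with a repeated token have first weight $O(n/L)$ in total. As the two totals agree, the same holds for the second weight. By~\eqref{eq:walks},
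\[
\mathbf E\left[f^\tp A_h(J_H)g\right]=f^\tp A_h(\bar J)g+O(n/L).
\]

Exchanging the partners of two centre tokens of a block changes $f^\tp A_h(J_H)g$ by $O(1)$. Expose the matchings one pair at a time and apply the Azuma--Hoeffding inequality. For fixed $\delta>0$, a deviation of $\delta n$ from the mean has probability $e^{-\Omega(n)}$. Lemma~\ref{lem:compare} transfers this bound to $G$.
\end{proof}

We can now prove Proposition~\ref{prop:spectral}. Since $f$ is bounded, there is a constant $\theta>\sqrt{d-1}$ such that a.a.s.\ $Q_\theta(f)\le-cn/2$. Choose $\epsilon>0$ with
\[
2\sqrt{d-1}+\epsilon<\theta+(d-1)/\theta .
\]
Write $G=\Gs$ and $g(z)=\Lambda_{\bar J}(z)f$. This is a quadratic polynomial in $z$ whose coefficients are admissible vectors. Define
\[
\phi_n(z)=\frac1n\left(g(z)^\tp\Lambda_{J_G}(z)^{-1}g(z)-f^\tp g(z)\right).
\]
For small $z$ we have $f^\tp g(z)=g(z)^\tp\Lambda_{\bar J}(z)^{-1}g(z)$, so Lemma~\ref{lem:series} gives
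\[
\phi_n(z)=\frac{1}{n(1-z^2)}\sum_{h\ge0}z^h\,g(z)^\tp\left(A_h(J_G)-A_h(\bar J)\right)g(z).
\]
By Lemma~\ref{lem:walks}, each Taylor coefficient of $\phi_n$ at $0$ tends to zero in probability.

Suppose that the conclusion of the proposition fails for this $\epsilon$. By a diagonal argument we can choose a subsequence of values of $n$, and one outcome for each, with three properties:
\begin{itemize}
\item $\lambda(G)>-2\sqrt{d-1}-\epsilon$;
\item $Q_\theta(f)\le-cn/2$;
\item each Taylor coefficient of $\phi_n$ at $0$ tends to zero.
\end{itemize}

The function $t+(d-1)/t$ increases for $t\ge\theta$. Hence
\[
1+(d-1)z^2-z\nu>0\qquad\text{for all } z\in[-1/\theta,0],\ \nu\in[-2\sqrt{d-1}-\epsilon,\,d].
\]
By compactness, the modulus of this expression is bounded away from zero for these $\nu$ and for $z$ in a fixed, bounded, connected complex neighbourhood of $[-1/\theta,0]$. By~\eqref{eq:hessian}, the functions $\phi_n$ are analytic and uniformly bounded on that neighbourhood. Montel's theorem and the identity theorem now give $\phi_n(-1/\theta)\to0$ along the subsequence.

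On the other hand, $\Lambda_{J_G}(-1/\theta)$ is positive definite. So~\eqref{eq:form} gives
\[
\phi_n(-1/\theta)\ge-\frac{Q_\theta(f)}{\theta^2n}\ge\frac{c}{2\theta^2}.
\]
This contradiction proves Proposition~\ref{prop:spectral}.

\section{Proof of Proposition~\ref{prop:vector}}
\label{sec:vector}

In this section $3\le d\le6$ and $\theta=\sqrt{d-1}$. Let $W$ be the set of vertices that are not centres in phase $0$ or phase $1$. For $v\in W$, let $n_0(v)$ and $n_1(v)$ be its numbers of leaf tokens in these two phases, and put
\[
\kappa(v)=d-n_0(v)-n_1(v),\qquad w(v)=\frac{\theta-1}{\theta-1+\kappa(v)}.
\]
By Lemma~\ref{lem:fluid}, the number of $v\in W$ with $(n_0(v),n_1(v))=(a,h)$, divided by $n$, converges in probability to a limit $\mu(a,h)$. With $s=x_2-x_1$, the possible pairs and their limits are
\begin{align*}
\mu(d,0)&=1-m_0/d-u(x_1),\\
\mu(a,h)&=y_a(x_1)e^{-s}s^h/h! &&(2\le a\le a+h<d),\\
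\mu(a,d-a)&=y_a(x_1)-\textstyle\sum_{h<d-a}\mu(a,h) &&(2\le a<d),\\
\mu(1,i-1)&=y_i(x_2)-\textstyle\sum_{a=2}^{i}\mu(a,i-a) &&(2\le i<d),\\
\mu(1,d-1)&=y_1(x_1)-m_1/(d-1)-\textstyle\sum_{h=1}^{d-2}\mu(1,h).
\end{align*}
The second line is part (c) of that lemma, and the others follow by subtraction. Define
\[
(S_{00},S_{01},S_{11})=\sum_{a,h}\mu(a,h)\,\frac{\theta-1}{\theta-1+d-a-h}\,(a^2,\,ah,\,h^2).
\]
For real parameters $\eta,a_0,a_1$, put
\[
\sigma_0=S_{00}+\eta S_{01}+\frac{m_1a_1}{d-1},\qquad \sigma_1=S_{01}+\eta S_{11},
\]
and
\begin{equation}
\begin{split}
F={}&(d-2)\left(S_{00}+2\eta S_{01}+\eta^2S_{11}+\frac{m_0a_0^2}{d}+\frac{m_1a_1^2}{d-1}\right)\\
&+\sum_{j=0}^1\left(m_ja_j^2+2\theta a_j\sigma_j+\frac{\sigma_j^2}{m_j}\right).
\end{split}
\label{eq:F}
\end{equation}
The next lemma shows that these averages over whole phases suffice. We need no information about individual blocks.

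\begin{lemma}
\label{lem:vector}
For any $\eta,a_0,a_1$ there is an admissible $f$ such that, for every $\delta>0$, a.a.s.\ $Q_\theta(f)\le(F+\delta)n$.
\end{lemma}
\begin{proof}
On $W$ set $f=w\cdot(n_0+\eta n_1)$. We then define $f$ on the centres of phase $j$, first for $j=1$ and then for $j=0$. At that point $f$ is already defined on all leaves of phase $j$. Let $\bar\beta_j$ be the mean value of the leaf tokens of the whole phase. For each block $b$ of the phase, put $\xi_b=\beta_b-\bar\beta_j$ and set
\[
f=a_j-\xi_b\quad\text{on the centres of block } b.
\]
The vector $f$ is admissible. In each of the two phases, $\sum_bN_b\xi_b=0$.

A block $b$ of phase $j\in\{0,1\}$ has $N_b/k$ centres. The centres and the blocks of this phase therefore contribute to~\eqref{eq:Q} the amount
\[
\sum_bN_b\left[\left(1+\frac{\theta^2-1}{k}\right)(a_j-\xi_b)^2+2\theta(a_j-\xi_b)(\bar\beta_j+\xi_b)+(\bar\beta_j+\xi_b)^2\right].
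\]
The terms linear in $\xi_b$ sum to zero. The coefficient of $N_b\xi_b^2$ is
\[
(\theta-1)\left(\frac{\theta+1}{k}-2\right),
\]
which is negative because $k\ge2$ and $1<\theta<3$. So the contribution is at most
\begin{equation}
\Big(\sum_bN_b\Big)\left[\left(1+\frac{d-2}{k}\right)a_j^2+2\theta a_j\bar\beta_j+\bar\beta_j^2\right].
\label{eq:early}
\end{equation}

We now identify the limits in~\eqref{eq:early}. By Lemma~\ref{lem:fluid}, $\sum_bN_b/n\to m_j$. The leaves of phase $1$ lie in $W$, so $\bar\beta_1\to\sigma_1/m_1$. The leaves of phase $0$ lie in $W$ or are centres of phase $1$. Each centre of phase $1$ has exactly one leaf token, which belongs to phase $0$, and the mean of $f$ over these centres is $a_1$. Thus $\bar\beta_0\to\sigma_0/m_0$. All these limits are in probability.

For a block of a later phase, the Cauchy--Schwarz inequality gives
\[
N_b(\alpha_b^2+2\theta\alpha_b\beta_b+\beta_b^2)\le(\theta+1)N_b(\alpha_b^2+\beta_b^2)\le(\theta+1)\sum_{t\text{ in block }b}f(v(t))^2 .
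\]
All tokens of later phases lie on $W$, and $v\in W$ carries $\kappa(v)$ of them. These blocks and the vertices of $W$ therefore contribute at most
\[
\sum_{v\in W}\left(\theta^2-1+(\theta+1)\kappa(v)\right)f(v)^2=(d-2)\sum_{v\in W}w(v)\left(n_0(v)+\eta n_1(v)\right)^2 .
\]
Divided by $n$, this tends to $(d-2)(S_{00}+2\eta S_{01}+\eta^2S_{11})$. Adding~\eqref{eq:early} for $j=0$ and $j=1$ proves the lemma.
\end{proof}

It remains to find parameters with $F<0$. The system~\eqref{eq:ode} has an explicit series solution. In phase $j$, put $z_i(t)=e^ty_i(x_j+t)$ for $j\le i<d$. Then $z_i'=z_{i-1}$ for $i>j$, and $kz_j'=-(z_j+\cdots+z_{d-1})$. Hence
\begin{equation}
z_i(t)=\sum_{h\ge0}c_{d-1-i+h}\frac{t^h}{h!},
\label{eq:taylor}
\end{equation}
where
\[
c_h=y_{d-1-h}(x_j)\quad(0\le h<k),\qquad c_{h+k}=-\frac{c_h+\cdots+c_{h+k-1}}{k}\quad(h\ge0).
\]
The length $x_{j+1}-x_j$ is the first positive zero of $z_j$. Every $|c_h|$ is at most $1$. For $0\le t\le2.2$, the terms with $h\ge16$ in~\eqref{eq:taylor} therefore total less than $10^{-7}$.

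Evaluating~\eqref{eq:taylor} for $j=0$ and $j=1$ gives the following values. Here and below, each computed entry is correct to within one unit in its last place.
\begin{center}
\small
\begin{tabular}{c|cc|l|l}
$d$&$x_1$&$s$&$y_1(x_1),\ldots,y_{d-1}(x_1)$&$y_2(x_2),\ldots,y_{d-1}(x_2)$\\ \hline
3&1.8038&1.0127&.1676, .1961&.1007\\
4&1.9091&0.8598&.1702, .2068, .1439&.1196, .1544\\
5&2.0353&0.8410&.1661, .2126, .1567, .0831&.1240, .1625, .1307\\
6&2.1588&0.8573&.1596, .2150, .1674, .0940, .0415&.1231, .1671, .1400, .0888
\end{tabular}
\end{center}
The unrounded values determine $m_0$, $m_1$ and $\mu$, and hence the first five quantities in the next table. The table also gives our choice of parameters and the resulting bound on~\eqref{eq:F}.
\begin{center}
\small
\begin{tabular}{c|ccccc|ccc|l}
$d$&$m_0$&$m_1$&$S_{00}$&$S_{01}$&$S_{11}$&$\eta$&$a_0$&$a_1$&\\ \hline
3&1.234&0.215&2.646&0.319&0.255&0&$-2.2$&$-1.1$&$F<-0.05$\\
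4&1.466&0.337&3.201&0.535&0.398&0.5&$-2.5$&$-1.9$&$F<-0.7$\\
5&1.651&0.435&3.399&0.687&0.478&0.7&$-2.7$&$-2.3$&$F<-1.1$\\
6&1.805&0.514&3.368&0.772&0.515&0.7&$-2.7$&$-2.3$&$F<-0.3$
\end{tabular}
\end{center}
The bounds in the last column allow for an error of $10^{-3}$ in each of the five quantities.

For example, when $d=3$ the densities $\mu(3,0)$, $\mu(2,1)$, $\mu(1,2)$, $\mu(2,0)$ and $\mu(1,1)$ are $0.2249$, $0.1249$, $0.0305$, $0.0712$ and $0.0294$. The first line of~\eqref{eq:F} is $4.768$, and the terms $j=0$ and $j=1$ of the second line are $-4.578$ and $-0.259$.

In all four cases $F<0$, so Lemma~\ref{lem:vector} proves Proposition~\ref{prop:vector}.

\section{Proof of Proposition~\ref{prop:sinks}}
\label{sec:sinks}

Here we do not solve~\eqref{eq:ode}. We show that the degrees of the vertices that have not yet been centres remain spread out, and that this forces many of them to become sinks. Regard $j$ and $k=d-j$ as step functions of $x$, and put
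\[
T_i=\sum_{h\ge i}y_h,\qquad \Gamma=kq-\Delta=\sum_{i=j+1}^dT_i\ge0 .
\]

\begin{lemma}
\label{lem:identity}
We have
\[
\int_0^\infty\frac{2\Gamma}{q^3}\,(-q')\,dx\le d .
\]
Moreover, $k\le2dq$ whenever $q\le1/2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:qdelta}, $\Delta'=2kq'$, and so $(\Delta/q^2)'=2\Gamma q'/q^3\le0$. The function $\Delta/q^2$ is non-negative and starts at $d$. This gives the first claim, and also $\Delta\le dq^2$.

If $q(x)\le1/2$, choose $x'<x$ with $q(x')=2q(x)$. As $k$ is non-increasing,
\[
4d\,q(x)^2\ge\Delta(x')\ge\int_{x'}^x2k\,(-q')\ge2k(x)q(x).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:tail}
For every $i\ge0$ and $x>0$ there is $R>0$ such that
\[
T_{i+1}(x)\ge R\,y_i(x)\qquad\text{and}\qquad x\le R\,(i-x+1+R).
\]
\end{lemma}
\begin{proof}
Let $E_i=e^x\left((i+1)y_{i+1}-xy_i\right)$ for $i\ge0$, and let $E_{-1}=0$. We show by induction on $i$ that $E_i\ge0$. We have $E_i(0)=0$. As long as $j\le i$, the equations~\eqref{eq:ode} give $E_i'\ge E_{i-1}\ge0$. Once $j>i$ we have $y_i=0$, and $E_i\ge0$ is immediate.

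It follows that $y_{i+h}\ge\rho_hy_i$, where $\rho_h=\prod_{l=1}^h x/(i+l)$ and $\rho_0=1$. So the first inequality holds with $R=\sum_{h\ge1}\rho_h$. Summing the identity $x(\rho_{h-1}-\rho_h)=(i-x+h)\rho_h$ over $h\ge1$ gives
\[
x=(i-x)R+\sum_{h\ge1}h\rho_h .
\]
Since $\rho_{h+l}\le\rho_h\rho_l$, we have $\sum_{h\ge1}h\rho_h=\sum_{h\ge1}\sum_{l\ge0}\rho_{h+l}\le R(1+R)$. This is the second inequality.
\end{proof}

Now let $d\ge10^4$, and set
\[
\ell=\sqrt{d/\log d},\qquad p=\frac{3\ell}{5d},\qquad D=\frac{6d}{5\ell}.
\]
Our goal is $\pi_d>p$. In this range of $d$ we have
\begin{equation}
\ell\le \frac d{300},\quad \ell^2\le \frac d9,\quad p\le0.002,\quad \sqrt{2d\log(1/p)}\le D\le0.04d .
\label{eq:numbers}
\end{equation}
Suppose for a contradiction that $\pi_d\le p$. Then $q$ decreases through all values in $(p,1]$. Since $T_d$ is non-decreasing and $T_d\le q$, we also have $T_d(x)\le\pi_d\le p$ for all $x$.

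Consider a time $x$ at which $p<q\le1/20$. By Lemma~\ref{lem:identity}, $j\ge0.9d$. Let $i_*$ be the largest $i$ with $T_i>p$. Since $T_j=q$, we have $j\le i_*<d$.

Fix $i$ with $j\le i\le i_*$. If $i>x$, then~\eqref{eq:poisson} and the Chernoff bound give
\[
p<T_i\le\pr{\operatorname{Poisson}(x)\ge i}\le\exp\left(-\frac{(i-x)^2}{2i}\right).
\]
By~\eqref{eq:numbers}, in all cases $i-x\le D$, and thus $x\ge0.86d$. If the number $R$ of Lemma~\ref{lem:tail} were less than $2\ell/3$, we would get
\[
x\le R(D+1+R)<\frac{4d}{5}+\frac{d}{450}+\frac{4d}{81}<0.86d .
\]
Hence $T_{i+1}\ge\frac23\ell\,y_i$. Summing over $j\le i\le i_*$ yields
\[
\Gamma\ge\tfrac23\ell\,(q-T_{i_*+1})\ge\tfrac23\ell\,(q-p).
\]

We insert this bound into Lemma~\ref{lem:identity} and integrate with respect to $q$:
\[
d\ge\frac{4\ell}{3}\int_p^{1/20}\frac{q-p}{q^3}\,dq=\frac{2\ell}{3p}(1-20p)^2\ge\frac{10d}{9}\,(0.96)^2>d .
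\]
This contradiction proves Proposition~\ref{prop:sinks}.

\section{Conclusions}

We have shown that the star process is not contiguous to the uniform random regular graph, both for the degrees $3$ to $6$ and for all large degrees. For small $d$, a comparison with a union of random binary contingency tables reveals an eigenvalue outside the Ramanujan range. For large $d$, the sinks form an independent set far larger than any in a typical regular graph. The star process is therefore not a safe substitute for uniform sampling when spectra or independent sets are of interest.

Two problems remain open. The first is the range $7\le d<10^4$, where we expect singularity as well but have not proved it. For a given $d$ it would suffice to show that the explicitly computable number $\pi_d$ exceeds an upper bound on the independence ratio of $G_{n,d}$, or to find a vector for Proposition~\ref{prop:spectral} using more phases. The second is to decide whether $n/\sqrt{d\log d}$ is the true order of $\ind(\Gs)$ for large $d$.

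\end{document}
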